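\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{ex}[thm]{Example}

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\SSu}{\operatorname{SS}}
\newcommand{\Ch}{\operatorname{Ch}}

\begin{document}

\title{On the One-Loop Exactness of Nodal Hypersurfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section{Introduction}

Let $\Sigma \subset \PP(V) \cong \PP^{n+1}$ be an irreducible complex
hypersurface of degree $d$, and $C \subset V$ the cone over it. We assume
throughout that $\Sigma$ is {\em non-degenerate}, meaning that its dual
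variety $\Sigma^\vee$ is again a hypersurface. Near a general point,
$\Sigma$ is then the graph of a function $f(z_1, \dots, z_n)$ with
invertible Hessian matrix. For any holomorphic germ $g$, the stationary
phase method produces a formal expansion
\begin{equation}\label{sp}
\int g(z) \, e^{\lambda (f(z) + z \cdot w)} \, dz \; \sim \;
\lambda^{-n/2} \, e^{\lambda \hat f(w)} \sum_{k \geq 0} a_k(w) \, \lambda^{-k},
\end{equation}
where $\hat f(w)$ is the critical value of $f(z) + z \cdot w$. Following
Kontsevich and Odesskii [KO], we call $\Sigma$ {\em admissible}, or {\em
one-loop exact}, if there is a $g \neq 0$ for which $a_k = 0$ for all
$k \geq 1$. This property does not depend on the projective coordinates
[KO, Section 3]. The amplitude $g$ is only a germ, and nothing is assumed
about its analytic continuation.

A singular point of $\Sigma$ is called {\em ordinary} if its projectivized
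tangent cone is a smooth hypersurface. An ordinary double point is a
{\em node}. In this paper we prove the following classification.

\begin{thm}\label{main}
Assume that $n \geq 2$, $d \geq 3$, and that all singular points of $\Sigma$
are ordinary. Then the following are equivalent.

(i) $\Sigma$ is admissible.

(ii) For some $g \neq 0$, the series (\ref{sp}) has only finitely many
non-zero terms.

(iii) There is a $\C^*$-conic perverse sheaf on $V$ with support $C$, whose
Fourier transform is supported on a proper subvariety of $V^*$.

(iv) $\Sigma$ is the Cayley cubic surface (4 nodes), a Kummer quartic
surface (16 nodes), or the Segre cubic threefold (10 nodes).
\end{thm}

Admissibility was introduced in [KO] as a local version of the problem of
Etingof, Kazhdan and Polishchuk [EKP] on elementary Fourier transforms.
Kontsevich and Odesskii settled the case $n = 1$, obtained partial
classifications for $n = 2$, and constructed many examples. In particular,
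the implication (iv) $\Rightarrow$ (i) is theirs. Among the open questions
of [KO, Section 9] they single out the Kummer and Segre hypersurfaces as
admissible hypersurfaces with many nodes, which leaves the problem of
finding all pairs $(n,d)$ for which this happens. Theorem \ref{main} solves
that problem. Condition (iii) also comes from [KO, Section 4], where
admissibility is related to monodromic $D$-modules. For the constant sheaf,
conditions of this kind belong to classical Lefschetz theory (see [Br],
[Za]). In our situation the sheaf is not known in advance: it may have any
rank, and it may be ramified along divisors of $\Sigma$.

We get around this by finding an obstruction which depends on $\Sigma$
alone. The {\em parabolic divisor} is the set of smooth points of $\Sigma$
at which the Gauss map is not an immersion. We say that a component of this
divisor is {\em contracted} if its image has dimension less than $n-1$.

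\begin{thm}\label{parabolic}
Let $\Sigma$ have arbitrary singularities, and assume that at least one of
$\Sigma$, $\Sigma^\vee$ is not covered by lines. (This is automatic if
$d \geq 3$ and the singularities of $\Sigma$ are isolated.) If the series
(\ref{sp}) is finite for some $g \neq 0$, then the Gauss map contracts every
component of the parabolic divisor.
\end{thm}

We list some consequences of Theorem \ref{main}.

\begin{ex}
A smooth quadric is admissible: take $f$ quadratic and $g = 1$. No other
smooth hypersurface is.
\end{ex}

\begin{ex}\label{extremal}
Each hypersurface in (iv) has the largest number of nodes possible for its
dimension and degree. The pattern stops there. The Togliatti quintics (31
nodes), the Barth sextic (65 nodes) and the Burkhardt quartic (45 nodes) are
not admissible. Neither is any nodal hypersurface with $n \geq 4$ and
$d \geq 3$.
\end{ex}

\begin{ex}
Admissibility is preserved by projective duality [KO, Remarks 1.3, 1.4].
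Among the duals of the hypersurfaces considered in Theorem \ref{main}, the
admissible ones are therefore the Steiner surface, the Kummer surfaces, and
the Igusa quartic.
\end{ex}

\begin{ex}\label{waves}
Let $F$ be the equation of $\Sigma$. The cone over $\Sigma^\vee$ is the wave
cone of the differential operator $F(\partial)$, and one may ask whether this
operator has, even locally, a solution concentrated on the wave cone. For
$\Sigma$ as in Theorem \ref{main}, this can only happen in the three cases
(iv). The precise statement is in Section 6.
\end{ex}

We do not classify admissible hypersurfaces with non-ordinary
singularities. For these we obtain only the necessary condition of Theorem
\ref{parabolic}. Some hypothesis on the singularities is needed in Theorem
\ref{main}, since [KO] contains admissible hypersurfaces other than quadrics
in every dimension $n \geq 2$.

Section 2 collects the standard facts we use. Section 3 proves Theorems
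\ref{main} and \ref{parabolic}, assuming two propositions which are
established in Sections 4 and 5. Section 6 treats Example \ref{waves}.

\section{Notations}

\subsection{Sheaves and $D$-Modules}

Perverse sheaves have complex coefficients and are algebraically
constructible. A perverse sheaf on $V$ is {\em conic} if it is locally
constant along the $\C^*$-orbits. We write
$\SSu(P) \subset T^*V = V \times V^*$ for the micro-support, $\cF$ for the
Fourier transform shifted by $\dim V$, and $D$ for the ring of polynomial
differential operators on $V$. The following facts will be used.

\smallskip
(F1) A simple perverse sheaf is the intersection homology sheaf of a local
system on a dense open subset of an irreducible variety [BBD, 4.3.1]. The
micro-support of a perverse sheaf is the union of the micro-supports of its
composition factors. It contains the conormal bundle to a stratum exactly
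when the normal Morse group of that stratum is non-zero (see [GM], [KS,
Chapters 8 and 10]).

\smallskip
(F2) The functor $\cF$ is an equivalence between conic perverse sheaves on
$V$ and on $V^*$, and its square is the pull-back by $-1$. The support of
$\cF P$ is the projection of $\SSu(P)$ to $V^*$ ([Br], [KS, 3.7.9, 5.5.5,
10.3.18]).

\smallskip
(F3) Let $Q$ be a perverse sheaf on a complex manifold $A$, and $v \in A$.
The specialization $\nu_v Q$ is a conic perverse sheaf on $T_v A$. Its stalk
at a non-zero vector is the direct limit of the cohomology of $Q$ over small
truncated open cones around that vector. We have
$\supp \cF \nu_v Q \subset \SSu(Q) \cap T^*_v A$ [KS, 4.2.3, 5.4.10,
10.3.19].

\smallskip
(F4) The characteristic variety $\Ch(M)$ of a finitely generated $D$-module
is involutive [Ga]. Holonomicity is preserved by direct image under an open
embedding [HTT, 3.2.3]. If $M$ is holonomic, regular or not, then its
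shifted solution complex is a perverse sheaf with micro-support $\Ch(M)$
[KS, Section 11.3].

\subsection{Dual Varieties}

For an irreducible variety $Y \subset \PP(V^*)$, the dual
$Y^\vee \subset \PP(V)$ is the closure of the set of hyperplanes tangent to
$Y$ at smooth points. We use the biduality theorem [GKZ, Chapter 1] freely.
It implies that the Gauss maps of $\Sigma$ and $\Sigma^\vee$ are mutually
inverse birational maps. We write $C^\vee \subset V^*$ for the cone over
$\Sigma^\vee$, and $F$, $G$ for the reduced equations of $C$, $C^\vee$. Note
that $C^\vee$ is not a hyperplane.

We call $\Sigma$ {\em Fourier-small} if it satisfies condition (iii) of
Theorem \ref{main}. This definition makes sense for all $n \geq 1$, with no
restriction on the singularities.

\begin{lemma}\label{simple}
If $\Sigma$ is Fourier-small, then there is a simple conic perverse sheaf
$P$ with $\supp P = C$ and $\supp \cF P = C^\vee$. In particular,
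$\Sigma^\vee$ is Fourier-small.
\end{lemma}
\begin{proof}
Take for $P$ a composition factor with support $C$ of the sheaf in (iii).
Then $\cF P$ is simple, so its support is an irreducible proper subvariety
of $V^*$. Since $\SSu(P)$ contains the conormal variety of $C$, this support
contains the hypersurface $C^\vee$, and so is equal to it.
\end{proof}

\section{Outline of Proof of Theorem \ref{main}}

A finite expansion (\ref{sp}) gives rise to a perverse sheaf $P$ as in Lemma
\ref{simple}. A cuspidal edge of $\Sigma^\vee$ contributes a component to
the micro-support of $\cF P$, and for nodal $\Sigma$ such a component is
incompatible with $\supp P = C$. On the other hand, a Pl\"ucker formula
shows that $\Sigma^\vee$ does have a cuspidal edge, except in three cases.

\subsection{From Amplitudes to Sheaves}

For $k \geq 1$, put
$$M_k = D \, / \, \bigl( D \, F(x)^k + D \, G(\partial)^k \bigr).$$

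\begin{prop}\label{system}
If the series (\ref{sp}) is finite for some $g \neq 0$, then
$\supp M_k = C$ for some $k$.
\end{prop}

For one-term expansions this is essentially contained in [KO, Sections 3
and 4]. We prove it in Section 4.

Letting $-\partial_i$ act as the coordinates $y_i$ on $V^*$, and $x_i$ as
$\partial / \partial y_i$, we may regard $M_k$ as a module over the
differential operators on $V^*$. We denote it then by $M_k^\vee$. It is the
module attached to $\Sigma^\vee$ by the same recipe.

\begin{lemma}\label{char}
Let $\Xi = \Ch(M_k)$.

(i) $\Xi \subset C \times C^\vee$, and if $(x,y) \in \Xi$ then
$(x, \, y + t \, dF(x)) \in \Xi$ for all $t \in \C$.

(ii) $\supp M_k = C$ if and only if $\supp M_k^\vee = C^\vee$.
\end{lemma}
\begin{proof}
The functions $F(x)$ and $G(y)$ vanish on $\Xi$. Being involutive, $\Xi$ is
preserved by the Hamiltonian flow of $F(x)$. This is (i).

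Grade $D$ by $\deg x_i = 1$, $\deg \partial_i = -1$. The ideal defining
$M_k$ is homogeneous, so its ideal of symbols is spanned by the symbols of
its homogeneous elements. In a homogeneous operator, the terms of highest
degree in $\partial$ are also the terms of highest degree in $x$. Therefore
$\Xi$ is stable under scaling each factor, and $\Ch(M_k^\vee)$ is $\Xi$ with
the factors interchanged. If $\supp M_k = C$, then $(x,0) \in \Xi$ for all
$x \in C$. By (i), $(x, t \, dF(x)) \in \Xi$, and so
$\supp M_k^\vee = C^\vee$. The converse follows by symmetry.
\end{proof}

\begin{prop}\label{sheaf}
Assume that $\supp M_k = C$ for some $k$, and that one of $\Sigma$,
$\Sigma^\vee$ is not covered by lines. Then $\Sigma$ is Fourier-small.
\end{prop}
\begin{proof}
By Lemmas \ref{simple} and \ref{char}(ii), we may assume that $\Sigma^\vee$
is not covered by lines. Let $U \subset C$ be the set of $x$ such that
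$dF(x) \neq 0$ and no line of $\Sigma^\vee$ passes through $[dF(x)]$. It is
conic, open and dense. Put $Z = C \setminus U$.

If $(x,y) \in \Xi$ and $x \in U$, then the span of $y$ and $dF(x)$ lies in
$C^\vee$, by Lemma \ref{char}(i). Hence $y$ is proportional to $dF(x)$. Thus
$M_k$ is holonomic on $V \setminus Z$. Let $M$ be the quotient of $M_k$ by
the submodule of sections supported on $Z$. It embeds in the direct image of
$M_k |_{V \setminus Z}$, so it is holonomic on $V$. We have $\supp M = C$
and $\Ch(M) \subset C \times C^\vee$.

Since $Z$ is a cone, $M$ is a graded module. Every component of $\Ch(M)$ is
therefore the conormal variety of a cone, and $\langle x, y \rangle = 0$ on
$\Ch(M)$. Let $P$ be the perverse sheaf of solutions of $M$. Its
micro-support annihilates the tangent spaces to the $\C^*$-orbits, so $P$ is
conic [KS, 5.4.5]. By (F4) and (F2), $\supp P = C$ and
$\supp \cF P \subset C^\vee$.
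\end{proof}

\begin{lemma}\label{nolines}
If $d \geq 3$ and $\Sigma$ has isolated singularities, then $\Sigma^\vee$ is
not covered by lines.
\end{lemma}
\begin{proof}
Let $O \subset \Sigma^\vee$ be a dense open set of smooth points on which
the Gauss map $\gamma^\vee$ of $\Sigma^\vee$ is an isomorphism onto an open
subset of the smooth part of $\Sigma$. Shrink $O$ so that no hyperplane
$y \in O$ contains a singular point of $\Sigma$. Suppose that a line
$\ell \subset \Sigma^\vee$ passes through a point $y \in O$, and let
$\Gamma \subset \Sigma$ be the closure of $\gamma^\vee(\ell \cap O)$.

The tangent hyperplane to $\Sigma^\vee$ at any point of $\ell \cap O$
contains $\ell$, and hence contains $y$. This says that $\Gamma$ lies in the
hyperplane $y$. So $\Gamma$ avoids the singular points of $\Sigma$. The
birational map $\Gamma \to \ell$ is then given by the partial derivatives of
$F$, which have no common zero on $\Gamma$. It follows that
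$(d-1) \deg \Gamma = 1$, a contradiction.
\end{proof}

\subsection{Ramification of the Gauss Map}

By a {\em model} of $\Sigma$ we mean a smooth variety $X$, not necessarily
complete, with birational morphisms $\pi : X \to \Sigma$ and
$\gamma : X \to \Sigma^\vee$ related by the Gauss map. Locally on $X$,
choose coordinates $u_1, \dots, u_n$ and nowhere vanishing lifts
$x(u) \in V$, $y(u) \in V^*$ of $\pi$ and $\gamma$. Writing
$\partial_i = \partial / \partial u_i$ until the end of Section 3, we have
\begin{equation}\label{contact}
\langle x, y \rangle = \langle \partial_i x, y \rangle =
\langle x, \partial_i y \rangle = 0, \qquad
\langle \partial_i x, \partial_j y \rangle =
- \langle \partial_i \partial_j x, y \rangle =
\langle \partial_j x, \partial_i y \rangle .
\end{equation}

\begin{prop}\label{cusp}
Let $\Sigma$ be Fourier-small, $n \geq 1$, and let $B$ be a prime divisor in
a model $X$. Assume that $d\gamma$ is nowhere injective along $B$, and that
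$Y = \overline{\gamma(B)}$ has dimension $n-1$. Then $Y^\vee$ is a proper
subvariety of $\Sigma$.
\end{prop}

Section 5 contains the proof.

\begin{cor}\label{contract}
If $\Sigma$ is Fourier-small, then every component of its parabolic divisor
is contracted.
\end{cor}
\begin{proof}
Let $X$ be the smooth part of $\Sigma$, and suppose that a component $B$ is
not contracted. Put $Y = \overline{\gamma(B)}$, and let $b \in B$ be a
general point. Then $\gamma |_B$ is an immersion at $b$, and the image of
$d_b \gamma$ is exactly $T_{\gamma(b)} Y$. The hyperplanes tangent to $Y$ at
$\gamma(b)$ form a line $L \subset Y^\vee$, namely the annihilator of $y$
and all the $\partial_j y$. By (\ref{contact}), $b \in L$. Thus
$B \subset Y^\vee$. By Proposition \ref{cusp}, the irreducible variety
$Y^\vee$ has dimension at most $n-1$. So $Y^\vee = \overline B$, and
$L \subset \overline B$.

Choose the coordinates so that $\partial_1$ is tangent to $L$ at $b$. Then
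$\langle \partial_1 x, \partial_j y \rangle = 0$ at $b$ for all $j$. By
(\ref{contact}), $\partial_1 y$ annihilates $x$ and all the $\partial_j x$,
so it is proportional to $y$. This means that $d_b \gamma$ kills a non-zero
vector tangent to $B$, a contradiction.
\end{proof}

Propositions \ref{system} and \ref{sheaf}, Lemma \ref{nolines} and Corollary
\ref{contract} together prove Theorem \ref{parabolic}.

\subsection{A Pl\"ucker Formula}

The computation in this subsection is of a classical kind; compare [Pi]. Let
$X$ be a projective model of $\Sigma$. Write $H$ and $h$ for the pull-backs
of the hyperplane classes by $\pi$ and $\gamma$. A volume form on $V$
identifies $\bigwedge^{n+1} V$ with $V^*$, and $\bigwedge^{n+1} V^*$ with
$V$. By (\ref{contact}), there are holomorphic functions $\alpha$, $\beta$
with
$$x \wedge \partial_1 x \wedge \dots \wedge \partial_n x = \alpha \, y, \qquad
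y \wedge \partial_1 y \wedge \dots \wedge \partial_n y = \beta \, x.$$
They define effective divisors $R_\pi$ and $R_\gamma$ on $X$, supported
exactly where $\pi$ and $\gamma$, respectively, fail to be immersions.
Changing the lifts and the coordinates, we see that
$$R_\pi \sim K_X + (n+1) H - h, \qquad R_\gamma \sim K_X + (n+1) h - H.$$
Therefore,
\begin{equation}\label{plucker}
R_\gamma \sim R_\pi + (n+2)(h - H).
\end{equation}

\begin{cor}\label{smooth}
A smooth Fourier-small hypersurface of dimension $n \geq 1$ and degree
$d \geq 2$ is a quadric.
\end{cor}
\begin{proof}
Take $X = \Sigma$. Then $R_\pi = 0$ and $h = (d-1) H$, so the Gauss map is
finite and $R_\gamma \sim (n+2)(d-2) H$. By Corollary \ref{contract},
$R_\gamma = 0$. Hence $d = 2$.
\end{proof}

\subsection{Specialization to the Tangent Cone}

\begin{lemma}\label{nodes}
If $\Sigma$ is Fourier-small and $n \geq 2$, then every ordinary singular
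point $p$ of $\Sigma$ is a node.
\end{lemma}
\begin{proof}
Let $P$ be as in Lemma \ref{simple}. Choose an affine hyperplane
$A \subset V \setminus \{0\}$ meeting the line $p$ in a point $v$. Near $A$,
the sheaf $P$ is the pull-back of $P|_A$ under the radial projection. Hence
$Q = P|_A[-1]$ is perverse. This projection identifies $T^*_v A$ with
$v^\perp \subset V^*$, and $\SSu(Q) \cap T_v^* A$ with a subset of
$v^\perp \cap C^\vee$. Since $v^\perp \not\subset C^\vee$, it follows from
(F3) that $\cF \nu_v Q$ is supported on a proper subvariety of $T^*_v A$.

The support of $\nu_v Q$ lies in the tangent cone $K \subset T_v A$ of
$\Sigma$ at $p$. We claim that it is all of $K$. In the blow-up of $A$ at
$v$, the strict transform of $\Sigma$ is smooth and transverse to the
exceptional divisor. Near a general point of their intersection, choose
coordinates $(s_1, \dots, s_n, t)$ in which these hypersurfaces are
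$s_n = 0$ and $t = 0$. In a small such neighborhood, $Q$ is a shifted
non-zero local system on $\{ s_n = 0, \; t \neq 0 \}$. The sets
$$|s| < \epsilon, \qquad 0 < |t| < \epsilon, \qquad
|\arg t - \theta| < \epsilon$$
are cofinal among the truncated cones around a general vector of $K$, and
they meet $\{ s_n = 0 \}$ in contractible sets. By (F3), the stalk of
$\nu_v Q$ at that vector is non-zero, which proves the claim.

Thus the smooth hypersurface $\PP(K) \subset \PP^n$, of dimension
$n - 1 \geq 1$, is Fourier-small. By Corollary \ref{smooth}, it is a quadric.
\end{proof}

\subsection{Proof of Theorem \ref{main}}

The implication (i) $\Rightarrow$ (ii) is trivial, and (ii) $\Rightarrow$
(iii) follows from Propositions \ref{system}, \ref{sheaf} and Lemma
\ref{nolines}.

Assume (iii). By Lemma \ref{nodes}, the singular points of $\Sigma$ are
nodes $p_1, \dots, p_\delta$. Let $\pi : X \to \Sigma$ be their blow-up. The
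exceptional divisors $E_i$ are smooth quadrics of dimension $n-1$. Put
$E = \sum E_i$. The partial derivatives of $F$ generate the maximal ideal at
each node. Hence $X$ is a model of $\Sigma$, and
$$h = (d-1) H - E.$$
We have $H^n = d$, $H \cdot E = 0$, and $E_i \cdot (-E_i)^{n-1} = 2$. Writing
$d^* = \deg \Sigma^\vee$, we get
\begin{equation}\label{numbers}
H \cdot h^{n-1} = d (d-1)^{n-1}, \qquad
d^* = h^n = d (d-1)^n - 2 \delta.
\end{equation}

{\bf Step 1.} We compute the class of $R_\gamma$. Near a point of $E_i$, the
map $\pi$ has the form $x = (1, \, t \, \zeta(s,t))$. Here $t = 0$ is the
equation of $E_i$, $s = (s_1, \dots, s_{n-1})$, and $[\zeta(s,0)]$
parametrizes the smooth quadric $E_i \subset \PP^n$. The vectors $\zeta$ and
$\partial \zeta / \partial s_j$ are linearly independent at $t = 0$. So
$\alpha$ is $t^{n-1}$ times a unit, and $R_\pi = (n-1) E$. Substituting
$E = (d-1) H - h$ in (\ref{plucker}), we obtain
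\begin{equation}\label{class}
R_\gamma \sim 3 h + \bigl( (n-1)(d-2) - 3 \bigr) H.
\end{equation}

{\bf Step 2.} We show that $R_\gamma \cdot h^{n-1} = 0$. The map $\gamma$
sends $E_i$ isomorphically onto the dual quadric $Y_i$ in the hyperplane
$p_i^\perp \subset \PP(V^*)$. The variety $Y_i^\vee$ is the quadric cone
tangent to $\Sigma$ at $p_i$. It has dimension $n$, so it is not a proper
subvariety of $\Sigma$. By Proposition \ref{cusp}, $E_i$ is not a component
of $R_\gamma$. Every component of $R_\gamma$ is therefore the closure of a
component of the parabolic divisor. By Corollary \ref{contract} it is
contracted, and so has intersection number zero with $h^{n-1}$.

{\bf Step 3.} Combining Step 2 with (\ref{numbers}) and (\ref{class}), we
find
$$3 \, d^* = \bigl( 3 - (n-1)(d-2) \bigr) \, d \, (d-1)^{n-1}.$$
Since $d^* > 0$, we must have $(n-1)(d-2) \leq 2$. This leaves three cases:
$$\begin{array}{c|ccc}
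(n,d) & (2,3) & (2,4) & (3,3) \\ \hline
d^* & 4 & 4 & 4 \\
\delta & 4 & 16 & 10
\end{array}$$
It is classical that a cubic surface with 4 nodes is the Cayley cubic, a
quartic surface with 16 nodes is a Kummer surface, and a cubic threefold with
10 nodes is the Segre cubic (see [Do, Sections 9.2, 9.4, 10.3]). This proves
(iv).

Finally, (iv) implies (i) by the results of [KO, Section 5]. It is proved
there that Kummer surfaces and the Segre cubic are admissible, as is every
non-degenerate hypersurface parametrized by $n+2$ quadratic forms in $n+1$
variables. The last class contains the Steiner surface, whose dual is the
Cayley cubic.

\section{Stationary Phase}

Here we prove Proposition \ref{system}. Choose coordinates
$(x_0, x', x_{n+1})$ on $V$, with $x' = (x_1, \dots, x_n)$, in which a germ
of $C$ is given by
$$x_{n+1} = x_0 \, f(z), \qquad z = x' / x_0.$$
Let $g \neq 0$ be an amplitude with $a_k = 0$ for all $k > m$. Let $D$ act on
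functions of $(x_0, x', \eta)$, with $x_{n+1}$ acting as
$\partial / \partial \eta$, with $\partial_{n+1}$ acting as $-\eta$, and with
the other generators acting as usual. Put
$$\psi = x_0^{\, m - n/2} \, g(z) \, e^{\eta \, x_0 f(z)}.$$
A polynomial $q(x)$ multiplies $\psi$ by $q(x_0, x', x_0 f(z))$. Since $C$ is
irreducible, the annihilator of $\psi$ in $\C[V]$ is the ideal $(F)$, and
$\supp D\psi = C$. It is enough to show that
\begin{equation}\label{kill}
G(-\partial)^{m+1} \, \psi = 0.
\end{equation}
Indeed, $D\psi$ is then a quotient of $M_{m+1}$.

Consider finite sums $\phi$ of terms
$x_0^a \, \eta^b \, c(z) \, e^{\eta x_0 f(z)}$, with $b$ an integer and
$a - b$ the same for all terms. Each of the operators
$\partial_0, \dots, \partial_n, \eta$ preserves this class and lowers $a-b$
by one. Define $T\phi \, (x_0, y', \eta)$ to be the formal integral
$\int \phi \, e^{x' \cdot y'} dx'$. Explicitly, $T$ sends the term above to
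$x_0^{a+n} \eta^b$ times the expansion (\ref{sp}) for the amplitude $c$,
evaluated at
$$\lambda = x_0 \, \eta, \qquad w = y' / \eta.$$

The map $T$ has two properties. First, $T\phi = 0$ implies $\phi = 0$. To see
this, look at the term of $\phi$ with the largest $b$, and recall that the
coefficient $a_0$ in (\ref{sp}) is a non-zero multiple of the value of the
amplitude at the critical point. Second, $T$ commutes with $\eta$ and
$\partial_0$, and it turns $-\partial_i$ into multiplication by $y_i$, for
$1 \leq i \leq n$. These are the rules of differentiation under the integral
sign and integration by parts, which hold term by term in the stationary
phase expansion (see [KO, Section 2]). Thus (\ref{kill}) is equivalent to
\begin{equation}\label{kill2}
G(-\partial_0, \, y', \, \eta)^{m+1} \; T\psi = 0.
\end{equation}

By the choice of $g$,
$$T\psi = e^{x_0 \eta \hat f(w)} \, \sum_{k=0}^m a_k(w) \,
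\eta^{-n/2-k} \, x_0^{\, m-k}.$$
The sum is a polynomial in $x_0$ of degree at most $m$, so $T\psi$ is killed
by $(\partial_0 - \eta \hat f(w))^{m+1}$. On the other hand, the hyperplane
$$- \hat f(w) \, x_0 + w \cdot x' + x_{n+1} = 0$$
is tangent to $\Sigma$. Hence $G(-\eta \hat f(w), \, y', \, \eta) = 0$, and
$G(-\partial_0, y', \eta)$ is divisible by $\partial_0 - \eta \hat f(w)$ as a
polynomial in $\partial_0$. The coefficients of these polynomials do not
involve $x_0$. Equality (\ref{kill2}) follows, and Proposition \ref{system}
is proved.

\section{Cuspidal Edges}

It remains to prove Proposition \ref{cusp}. Let $P$ be as in Lemma
\ref{simple}. The sheaf $\cF P$ is the intersection homology sheaf of
$C^\vee$ with coefficients in some local system $\cL$ of rank $r \geq 1$. Fix
a conic Whitney stratification adapted to it, in which a dense open subset
$S$ of the cone over $Y$ is a stratum. Let $b \in B$ be a general point, and
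let $\Pi \subset \PP(V^*)$ be the germ of a two-dimensional plane meeting $Y$
transversally at $\gamma(b)$.

\medskip
{\bf Claim:} The plane curve $\Sigma^\vee \cap \Pi$ has a singular branch at
$\gamma(b)$.
\medskip

The restriction $\gamma|_B$ is an immersion at $b$, while $\gamma$ itself is
not. So the image of $d_b \gamma$ is $T_{\gamma(b)} Y$, which is
complementary to $\Pi$. It follows that $\gamma^{-1}(\Pi)$ is a smooth curve
near $b$, transverse to $B$, with tangent line $\ker d_b \gamma$. Being
birational, $\gamma$ is injective on a dense Zariski open subset of $X$. As
$b$ is general, the complement of that subset is contained in $B$ near $b$.
Hence $\gamma$ is injective on the germ of $\gamma^{-1}(\Pi)$, and is the
normalization of a branch of $\Sigma^\vee \cap \Pi$. Its derivative vanishes
at $b$, so this branch is singular.

We now make the standard computation of the normal Morse group of an
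intersection homology sheaf on a curve. Lift $\Pi$ to a normal slice to $S$
in $V^*$. Let $m_1, \dots, m_s$ be the multiplicities of the branches of
$\Sigma^\vee \cap \Pi$. Let $r_j \leq r$ be the dimension of the space of
invariants of the monodromy of $\cL$ around the $j$-th punctured branch. Up to
a shift, the restriction of $\cF P$ to the slice is the non-derived direct
image of $\cL$ from the punctured curve. Its stalk at the origin has
dimension $\sum r_j$. A general line passing near the origin meets the curve
in $\sum m_j$ points, each with a stalk of dimension $r$. Therefore, the
normal Morse group of $\cF P$ along $S$ has dimension
$$\sum_j (r \, m_j - r_j) \; \geq \; r \sum_j (m_j - 1) \; > \; 0,$$
whatever $\cL$ may be.

By (F1), $\SSu(\cF P)$ contains the conormal bundle to $S$. The projection of
this bundle to $V$ is dense in the cone over $Y^\vee$. Applying (F2) to
$\cF P$, we see that this projection lies in $\supp P = C$. Thus
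$Y^\vee \subset \Sigma$. Equality would give $Y = \Sigma^\vee$ by biduality,
which is impossible because $\dim Y = n-1$. Proposition \ref{cusp} is proved,
and so are Theorems \ref{main} and \ref{parabolic}.

\section{Waves Concentrated on a Cone}

In this last section we make Example \ref{waves} precise. Fix coordinates
$y_0, \dots, y_{n+1}$ on $V^*$, and regard $F(\partial)$ as an operator with
constant coefficients on $\R^{n+2} \subset V^*$.

\begin{cor}
Let $\Sigma$ be as in Theorem \ref{main}. Suppose that, on some open subset
of $\R^{n+2}$, there is a distribution $u$ of finite order which is killed by
a power of $F(\partial)$, and whose support has Zariski closure $C^\vee$.
Then $\Sigma$ is the Cayley cubic, a Kummer surface, or the Segre cubic.
\end{cor}
\begin{proof}
Since $u$ has finite order and $G$ vanishes on its support, we have
$G^k u = 0$ for large $k$ [Ho, Theorem 2.3.3]. For large $k$, the module
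generated by $u$ over the polynomial differential operators is therefore a
quotient of $M_k^\vee$. Any polynomial which kills $u$ vanishes on the
support of $u$, and hence on $C^\vee$. It follows that
$\supp M_k^\vee = C^\vee$. By Lemma \ref{char}(ii), Lemma \ref{nolines} and
Proposition \ref{sheaf}, $\Sigma$ is Fourier-small, and Theorem \ref{main}
applies.
\end{proof}

The statement is local, and $u$ is not required to be homogeneous or to be a
fundamental solution. One classical operator falls among the exceptions: the
characteristic surface of the equations of biaxial crystal optics is
Fresnel's wave surface, which is a Kummer quartic.

\end{document}
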